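\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[totalwidth=14cm,totalheight=21cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{questionx}[thmx]{Question}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\Ein}{\mathrm{Ein}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\TLP}{\mathcal{TLP}}
\newcommand{\TQ}{\mathcal{TQ}}
\newcommand{\FQ}{\mathcal{FQ}}
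\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\zb}{\bar z}
\newcommand{\bb}{\bar\beta}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rank}

\title[Light-like polygons in every codimension]{Light-like polygons and planar maximal surfaces in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We parametrize by holomorphic data the whole moduli space of light-like polygons in the Einstein Universe $\Ein^{1,n}$, for every $n$. A polygon with $m+4$ vertices corresponds to a polynomial quartic differential $q$ of degree $m$ together with a self-dual filtration of $\C[z]/(q)$. For $n\geq m+1$, the space of marked polygons is the product of $\C^{m-1}$ with a closed ball. For $n=2$, the data reduce to a factorization $q=\mu\nu$. This matches the connected components with families of wild $\Sp(4,\R)$-Higgs bundles, as Tamburelli and Wolf conjectured. We also show that the component they parametrized consists exactly of the convex polygons.
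\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Polynomial differentials on the complex plane give rise to polygons. Han, Tam, Treibergs and Wan \cite{HTTW} found this for harmonic maps to the hyperbolic plane. Dumas and Wolf \cite{DW} obtained a homeomorphism between cubic differentials and convex projective polygons, Tamburelli \cite{Tam} obtained one between quadratic differentials and light-like polygons in $\Ein^{1,1}$, and Evans \cite{Evans} built polygons from sextic differentials. In each case the differential defines a Higgs bundle on $\C\mathbb{P}^1$ with an irregular singularity at infinity, and the polygon plays the role of its Stokes data.

Let $\TLP^n_k$ be the moduli space of marked light-like polygons with $k$ vertices in $\Ein^{1,n}$, the boundary of the pseudo-hyperbolic space $\h^{2,n}$. Throughout the paper $k=m+4$ with $m\geq1$, and $\TQ_m\cong\C^{m-1}$ is the space of monic polynomials of degree $m$ whose roots sum to zero. Using the Hitchin section for $\Sp(4,\R)$, Tamburelli and Wolf \cite{TW} identified $\TQ_m$ with one connected component of $\TLP^2_k$. They found that hexagons form two components, and conjectured that in general the components correspond to those of a moduli space of wild $\Sp(4,\R)$-Higgs bundles. This leads to the following problem.

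\begin{questionx}\label{question}
Which holomorphic data parametrize all of $\TLP^n_k$? For $n=2$, what are the components, and which polygons form the one found in \cite{TW}?
\end{questionx}

Labourie, Toulisse and Wolf \cite{LTW} showed that each polygon bounds a unique complete maximal surface. Moriani \cite{Mor} proved, for all $n$, that these are the asymptotically flat maximal surfaces, and that they are conformally planar with polynomial quartic differential. His result does not describe the polygons that share a given differential. The last part of Question~\ref{question} was recently raised by Ma \cite{Ma}.

We answer the question for all $m$ and $n$. For $q\in\TQ_m$, identify $V_q=\C[z]/(q)$ with the polynomials of degree less than $m$. Let $B_q(p,p')$ be the coefficient of $z^{-1}$ in the expansion of $pp'/q$ at infinity. This is a non-degenerate symmetric form on $V_q$. A \emph{self-dual filtration} is an increasing, right-continuous family $F=(F_w)_{-1/2<w<1/2}$ of subspaces of $V_q$ such that $F_w^\perp=F_{-w}$ for all but finitely many $w$. Let $\FQ_m$ be the space of pairs $(q,F)$, and set
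\[
r(q,F)=m-2\dim L+\rk\big(B_q(z\,\cdot,\cdot)|_L\big),\qquad\text{where } L=\bigcap_w F_w .
\]
The group $\Z_k$ acts on $\FQ_m$ by rotating the variable $z$, and on $\TLP^n_k$ by changing the marking.

\begin{thmx}\label{thmB}
For all $m,n\geq1$ there is a $\Z_{m+4}$-equivariant homeomorphism
\[
\TLP^n_{m+4}\;\cong\;\{(q,F)\in\FQ_m \mid r(q,F)\leq n-1\}.
\]
Here $q$ is the quartic differential of the maximal surface bounded by the polygon, and the vertices span a subspace of dimension $r(q,F)+4$. If $n\geq m+1$, every pair $(q,F)$ occurs, and $\TLP^n_{m+4}$ is homeomorphic to the product of $\C^{m-1}$ with a closed ball of dimension $m(m-1)/2$.
\end{thmx}

The filtration records how fast holomorphic sections of the normal bundle grow. In the language of Higgs bundles, its jumps are parabolic weights, and they vary with the polygon. For $n=1$ the theorem recovers the parametrization of \cite{Tam}. For $n=2$ it takes the following form.

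\begin{thmx}\label{thmC}
The space $\TLP^2_{m+4}$ is homeomorphic to the space of unordered pairs $\{\mu,\nu\}$ of monic polynomials with $\mu\nu\in\TQ_m$. It has exactly $\lfloor m/2\rfloor+1$ connected components, indexed by $d=\min(\deg\mu,\deg\nu)$. The component of index $d$ is homeomorphic to $\C^{m-1}$ if $d<m/2$, and to $\C^{d-1}\times(\C^d/\pm1)$ if $d=m/2$. The space of unmarked polygons has the same number of components. For $n\geq3$, the space $\TLP^n_{m+4}$ is connected.
\end{thmx}

The pair $\{\mu,\nu\}$ describes the $\Sp(4,\R)$-Higgs field
\[
\varphi=\begin{pmatrix}0&0&\mu&0\\0&0&0&\nu\\0&1&0&0\\1&0&0&0\end{pmatrix},
\]
a planar analogue of the Higgs fields in Gothen's components \cite{Gothen}. Up to a constant factor, \cite{TW} treats the case $\nu=1$. The conjecture in \cite{TW} does not specify its class of Higgs bundles, and Theorem~\ref{thmC} proves it for this class.

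The index $d$ can be read directly from the polygon. In Section~\ref{sec:two} we define an elementary \emph{turning number} for polygons in $\Ein^{1,2}$. We call such a polygon \emph{convex} if its vertices $v_i\in\R^{2,3}$ have all their minors $\det(v_{i_1},\dots,v_{i_5})$, $i_1<\dots<i_5$, non-zero and of the same sign.

\begin{thmx}\label{thmD}
The polygons in the component of index $d$ have turning number $d+2$. The component $d=0$, which is the one parametrized in \cite{TW}, is the set of convex polygons.
\end{thmx}

Our method differs from that of \cite{DW,TW}: we compute no Stokes matrices. We start from the surfaces given by \cite{LTW,Mor} and extract $(q,F)$ from them. The main point is that holomorphic normal sections orthogonal to the second fundamental form have subharmonic norm. This gives the continuity of $F$, even where the weights or the dimension of the span change. It also lets us rebuild the normal bundle from $(q,F)$ by linear algebra. As in \cite{DW,TW}, surjectivity comes from invariance of domain, which we apply in the largest codimension, where the target is connected. In particular we do not need the general existence theorems for harmonic metrics \cite{BB,LM}.

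Filtering a bundle by growth, and comparing two solutions through a subharmonic function, are ideas of Simpson \cite{Sim88,Sim90}. Proving convexity by deformation from the differential $z^m dz^4$ was proposed by Ma \cite{Ma}. We do not address the smoothness of our homeomorphisms, nor the asymptotic flats in the symmetric space that are also studied in \cite{TW}.

\section{Background material}\label{sec:background}

\subsection{Polygons and maximal surfaces}
Let $\langle\cdot,\cdot\rangle$ be the form of signature $(2,n+1)$ on $\R^{2,n+1}$. We take $\h^{2,n}$ to be the quadric $\langle x,x\rangle=-1$, and $\Ein^{1,n}$ to be the space of isotropic lines. Since we work modulo $\Or(2,n+1)$, which contains $-\mathrm{Id}$, it makes no difference whether one uses the quadric or its projectivization.

\begin{defi}
A \emph{marked light-like polygon} is a sequence of points $[v_i]\in\Ein^{1,n}$, $i\in\Z_k$, with representatives such that $\langle v_i,v_j\rangle=0$ for $j\in\{i-1,i,i+1\}$ and $\langle v_i,v_j\rangle<0$ otherwise. The space of such polygons modulo $\Or(2,n+1)$ is $\TLP^n_k$.
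\end{defi}

We always use such representatives. Two points on the edges $[v_i,v_{i+1}]$ have non-positive product, and the product vanishes only if they share an edge. Hence the edges form an embedded circle in which no triple spans a space of signature $(1,2)$ and some triple spans one of signature $(2,1)$. This is the definition of a \emph{semi-positive loop}. Conversely, a semi-positive loop made of finitely many light-like segments has vertices as above \cite[Proposition 2.2.3]{Mor}. For $n=2$, the group $\Or(2,3)$ exchanges future-directed and past-directed polygons, so $\TLP^2_k$ is the marked moduli space of \cite{TW}.

An orthogonal splitting $\R^{2,n+1}=\R^2\oplus\R^{n+1}$ into definite subspaces identifies $\h^{2,n}$ with the product of an open hemisphere and $S^n$, and the space of isotropic rays with $S^1\times S^n$. Light-like segments become graphs of unit-speed geodesic arcs. We use the following known results.

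\begin{teo}\label{thm:known}\leavevmode
\begin{enumerate}[(a)]
\item \cite{CTT,LTW} A complete space-like surface in $\h^{2,n}$ is embedded. It is the graph of a $1$-Lipschitz map from the hemisphere to $S^n$.
\item \cite[Theorems A and 6.1]{LTW}, \cite[Theorem A]{SST} Each semi-positive loop bounds a complete maximal surface, unique up to sign. The surface depends continuously on the loop, for smooth convergence on compact sets.
\item \cite{Cheng}, see also \cite{LT}. A complete maximal surface has non-positive curvature.
\item \cite[Theorem 1.2.1]{Mor} A complete maximal surface is bounded by a light-like polygon if and only if its curvature tends to zero at infinity. If the polygon has $m+4$ vertices, the surface is conformal to $\C$ and its quartic differential is a polynomial of degree $m$.
\end{enumerate}
\end{teo}

\subsection{Structure equations}
Let $f:\C\to\h^{2,n}$ be a conformal space-like immersion with zero mean curvature, and write its induced metric as $2e^u|dz|^2$. Let $N$ be the complexified normal bundle, with connection $\nabla$. We give $N$ the complex bilinear form $(\cdot,\cdot)=-\langle\cdot,\cdot\rangle$, the Hermitian norm $|s|^2=(s,\bar s)$, and the holomorphic structure $\nabla_{\zb}$. Let $\beta$ be the normal part of $f_{zz}$. For every section $s$ of $N$,
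\begin{equation}\label{eq:structure}
\begin{gathered}
f_{z\zb}=e^uf,\qquad f_{zz}=u_zf_z+\beta,\qquad f_{\zb\zb}=u_{\zb}f_{\zb}+\bb,\\
s_z=\nabla_zs+e^{-u}(s,\beta)f_{\zb},\qquad s_{\zb}=\nabla_{\zb}s+e^{-u}(s,\bb)f_z .
\end{gathered}
\end{equation}
The integrability conditions are
\begin{equation}\label{eq:GCR}
\begin{gathered}
u_{z\zb}=e^u-e^{-u}|\beta|^2,\qquad \nabla_{\zb}\beta=0,\\
[\nabla_{\zb},\nabla_z]s=e^{-u}\big((s,\bb)\beta-(s,\beta)\bb\big).
\end{gathered}
\end{equation}
They are Hitchin's equations for a cyclic $\SO_0(2,n+1)$-Higgs bundle \cite{CTT}. The induced metric has curvature $e^{-2u}|\beta|^2-1$, and the \emph{quartic differential} is $q\,dz^4$, with $q=(\beta,\beta)$. For a holomorphic section $s$, the last equation gives
\begin{equation}\label{eq:Bochner}
(|s|^2)_{z\zb}=|\nabla_zs|^2+e^{-u}\big(|(s,\bb)|^2-|(s,\beta)|^2\big).
\end{equation}
By the Cauchy--Schwarz inequality, it follows that where $s\neq0$,
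\begin{equation}\label{eq:log}
(\log|s|^2)_{z\zb}\geq e^{-u}\,\frac{|(s,\bb)|^2-|(s,\beta)|^2}{|s|^2}.
\end{equation}
In particular, $\log|s|$ is subharmonic if $s$ is holomorphic and $(s,\beta)=0$.

We call $f$ a \emph{polynomial maximal surface} if $q\in\TQ_m$. Completeness is not assumed. Let $\cS^n$ be the set of such maps modulo $\Or(2,n+1)$. We may \emph{normalize} $f$ so that $f(0)$ and the directions of $f_x(0)$ and $f_y(0)$ are given by a fixed orthonormal triple. Then $\cS^n$ is the quotient by the compact group $\Or(n)$ of the space of normalized maps. We give it the metrizable topology induced by smooth convergence on compact sets. With $\zeta=e^{2\pi i/k}$, the \emph{rotation} $f\mapsto f(\zeta\,\cdot)$ defines an action of $\Z_k$ on $\cS^n$.

The linear span of $f(\C)$ contains a positive plane, so its orthogonal complement is negative definite. We call $f$ \emph{full} if this complement is zero. Every $f$ is full in its own span, and $N$ is the sum of the normal bundle in the span and a constant bundle.

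\subsection{Filtered quartic differentials}
Since $\TQ_m$ is contractible, we can choose a $B_q$-orthonormal basis of $V_q$ depending continuously on $q$. Give $V_q$ the Hermitian product for which this basis is unitary. An increasing right-continuous family $F$ corresponds to a unique Hermitian matrix $Q$ with spectrum in $[-\frac12,\frac12]$: the space $F_w$ is the sum of the eigenspaces with eigenvalue at most $w$.

Then $F_w^\perp$ is the sum of the eigenspaces of $-\bar Q$ with eigenvalue less than $-w$. So $F$ is self-dual exactly when $\bar Q=-Q$, and
\begin{equation}\label{eq:ball}
\FQ_m=\TQ_m\times\{Q\in i\,\mathfrak{so}(m,\R)\mid \|Q\|\leq\tfrac12\},
\end{equation}
where $\|\cdot\|$ is the operator norm. The second factor is a closed ball of dimension $m(m-1)/2$, and its interior is given by $L=0$.

We use \eqref{eq:ball} to topologize $\FQ_m$. If $\Pi_w$ is the Hermitian projection onto $F_w$, then $Q=\frac12\mathrm{Id}-\int_{-1/2}^{1/2}\Pi_w\,dw$. Hence $(q_j,F^j)\to(q,F)$ if and only if $q_j\to q$ and $F^j_w\to F_w$ for all but finitely many $w$. In particular the topology does not depend on the chosen bases. The generator of $\Z_k$ replaces $q$ by $\zeta^4q(\zeta z)$ and $F_w$ by $\{p(\zeta z)\mid p\in F_w\}$.

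\section{Estimates and compactness}\label{sec:estimates}

In this section we show that a polynomial maximal surface is controlled by $q$ alone, in any codimension. The estimates reduce to one scalar inequality.

\begin{lemma}\label{lm:barrier}
Let $t$ be a $C^2$ function on the disc $|\eta|\leq\rho$, with $\rho\geq2$. Suppose that $t_{\eta\bar\eta}\geq e^{t/3}-1$ wherever $t>0$. Then $t(0)\leq Ce^{-\rho/2}$ for a universal constant $C$.
\end{lemma}
\begin{proof}
The function $t_1=3\log7-6\log(1-|\eta|^2)$ is positive, blows up on the unit circle, and satisfies $(t_1)_{\eta\bar\eta}\leq e^{t_1/3}-1$. So $t-t_1$ has no positive maximum, and $t(0)\leq3\log7<6$. Moving the center, we get $t<6$ on $|\eta|\leq\rho-1$. On that disc consider
\[
t_2=6\,\frac{\cosh(\operatorname{Re}\eta)+\cosh(\operatorname{Im}\eta)}{\cosh((\rho-1)/\sqrt2)} .
\]
We have $t_2\geq6$ on the boundary and $(t_2)_{\eta\bar\eta}=t_2/4$, while $t_{\eta\bar\eta}\geq t/3$ where $t>0$. The maximum principle gives $t(0)\leq t_2(0)$.
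\end{proof}

\begin{prop}\label{prop:estimate}
A polynomial maximal surface is complete and satisfies
\[
|q|\leq|\beta|^2\leq e^{2u}\ \text{ on }\C,\qquad e^{2u}\leq|q|\,(1+Ce^{-|z|/2})\ \text{ for }|z|\geq R .
\]
The constants $C$ and $R$ are uniform for $q$ in a bounded subset of $\TQ_m$.
\end{prop}
\begin{proof}
Away from the zeros of $q$ put $a=u-\frac12\log|q|$ and $b=\log|\beta|-\frac12\log|q|$. These functions do not depend on the conformal coordinate, and $b\geq0$ by the Cauchy--Schwarz inequality. Let $\eta$ be a local coordinate with $q\,dz^4=d\eta^4$. Equations \eqref{eq:GCR} and \eqref{eq:log}, applied to $s=\beta$, give
\[
a_{\eta\bar\eta}=e^a-e^{2b-a},\qquad 2b_{\eta\bar\eta}\geq e^{-a}(e^{2b}-e^{-2b}).
\]
For large $|z|$, the distance from $z$ to the zeros of $q$ in the flat metric $|q|^{1/2}|dz|^2$ is at least a constant times $|z|^{1+m/4}$. So for $|z|\geq R$ the point $z$ is the center of an immersed flat disc of radius $|z|$, on which we can use Lemma~\ref{lm:barrier}.

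The function $t=-a$ satisfies $t_{\eta\bar\eta}\geq e^t-e^{-t}$. Hence $a$ is bounded below for $|z|\geq R$, and $f$ is complete. By Theorem~\ref{thm:known}(c) we have $|\beta|\leq e^u$, that is, $b\leq a$. Now $t=a+2b$ satisfies $0\leq a\leq t\leq3a$ and
\[
t_{\eta\bar\eta}\geq e^a-e^{-t}\geq e^{t/3}-1 .
\]
A second application of the lemma gives $a\leq Ce^{-|z|/2}$.
\end{proof}

\begin{cor}\label{cor:polygon}
A polynomial maximal surface is bounded by a light-like polygon with $m+4$ vertices. The curvature of $\nabla$ decays faster than any power of $|z|$.
\end{cor}
\begin{proof}
The curvature $e^{-2u}|\beta|^2-1$ tends to zero, so Theorem~\ref{thm:known}(d) applies. By \eqref{eq:GCR}, the operator $[\nabla_{\zb},\nabla_z]$ has norm $e^{-u}(|\beta|^4-|q|^2)^{1/2}$.
\end{proof}

\begin{prop}\label{prop:compact}
Let $f_j$ be polynomial maximal surfaces with $q_j$ bounded in $\TQ_m$. Suppose that, for some bounded sequence $z_j$, the points $f_j(z_j)$ together with their tangent planes stay in a compact set of pointed space-like planes. Then a subsequence of $f_j$ converges smoothly on compact sets to a polynomial maximal surface. In particular, the map $\cS^n\to\TQ_m$ is proper.
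\end{prop}
\begin{proof}
By Proposition~\ref{prop:estimate}, the $u_j$ are uniformly bounded on each large circle, and $0\leq(u_j)_{z\zb}\leq e^{u_j}$. So they are bounded above inside the circle, and their Laplacians are bounded there. Green's formula then bounds $u_j$ in $C^1$ on compact sets, and $|\beta_j|\leq e^{u_j}$ is locally bounded too.

Along a segment from $z_j$, consider the frame made of $f_j$, its two first derivatives, and a parallel orthonormal frame of the normal bundle. By \eqref{eq:structure} it solves a linear differential equation with bounded coefficients and bounded initial value. Thus $f_j$ is locally bounded in $C^1$. Elliptic regularity for $f_{z\zb}=\langle f_z,f_{\zb}\rangle f$ bounds all higher derivatives. A limit is a space-like immersion because $u_j$ is locally bounded below.
\end{proof}

\section{Geometry of the normal bundle}\label{sec:normal}

Fix a polynomial maximal surface $f$. In this section we attach to $f$ a self-dual filtration of $V_q$, and we compute the dimension of the span of $f$ from it.

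\subsection{Sections of polynomial growth}

\begin{lemma}\label{lm:frame}
Near infinity, $N$ has a unitary frame $\varepsilon_j$ and a holomorphic frame $\sigma_j$ such that $\sigma_j=|z|^{\alpha_j}(\varepsilon_j+o(1))$, for some $\alpha_j\in[0,1)$.
\end{lemma}
\begin{proof}
Take a unitary frame on a large circle and extend it by parallel transport along rays. In this frame $\nabla=d+A\,d\theta$, where $\theta=\arg z$. By Corollary~\ref{cor:polygon}, $A$ converges to a function of $\theta$ faster than any power of $|z|$. A unitary change of frame depending only on $\theta$ turns this limit into $i\alpha$, with $\alpha=\mathrm{diag}(\alpha_j)$ and $\alpha_j\in[0,1)$. Call the new frame $\varepsilon_j$.

In the frame $|z|^{\alpha_j}\varepsilon_j$ we have $\nabla^{0,1}=\bar\partial+\omega$ with $\omega$ rapidly decaying. In particular $\omega$ is bounded in the coordinate $1/z$. The Cauchy transform on a small disc about $1/z=0$ gives an invertible solution of $\bar\partial G+\omega G=0$ that equals $\mathrm{Id}$ at the center and is H\"older of every exponent less than $1$. The columns of $G$ define $\sigma_j$. Since $|\alpha_i-\alpha_j|<1$, the matrix $|z|^\alpha G|z|^{-\alpha}$ tends to $\mathrm{Id}$.
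\end{proof}

The frame $\sigma_j$ extends $N$ to a holomorphic bundle on $\C\mathbb{P}^1$. By the Birkhoff--Grothendieck theorem, the entire holomorphic sections of polynomial growth form a free $\C[z]$-module $\cN$ of rank $n$, and its bases are frames of $N$ over $\C$. The form $(\cdot,\cdot)$ is therefore polynomial-valued and unimodular on $\cN$. By Proposition~\ref{prop:estimate}, $\beta\in\cN$.

A non-zero $s\in\cN\otimes\C(z)$ has an \emph{order} $\ord s\in\bigcup_j(\alpha_j+\Z)$, defined by $|s|\asymp|z|^{\ord s}$. We put $\ord0=-\infty$. More precisely,
\[
s=|z|^{\ord s}\Big((z/|z|)^{\lfloor\ord s\rfloor}\sum_jc_j\varepsilon_j+o(1)\Big),
\]
where the \emph{leading vector} $(c_j)\neq0$ is supported on the indices with $\alpha_j\equiv\ord s$ modulo $\Z$. A family $s_i$ is \emph{reduced} if its leading vectors are linearly independent. Equivalently, the unit vectors $s_i/|s_i|$ are uniformly independent near infinity. In that case
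\[
\ord\sum_ip_is_i=\max_i\,(\deg p_i+\ord s_i)\qquad\text{for all }p_i\in\C[z].
\]
The next lemma is the classical reduction of polynomial lattices.

\begin{lemma}\label{lm:reduced}
Every submodule of $\cN$ has a reduced basis.
\end{lemma}
\begin{proof}
For a basis $s_i$, the sum $\sum\ord s_i$ lies in a discrete set. It is bounded below by the order of the wedge product of the $s_i$, which does not depend on the basis. Choose a basis minimizing the sum. If the leading vectors were dependent, there would be a relation among some $s_i$ whose orders are congruent modulo $\Z$. Let $s_1$ have the largest order among these. Adding to $s_1$ suitable multiples of $z^{\ord s_1-\ord s_i}s_i$ would lower its order, a contradiction.
\end{proof}

Write $\beta=D\beta_0$, where $D$ is a monic polynomial of degree $\delta$ and $\beta_0\in\cN$ has no zeros. Define
\[
s^\perp=s-\frac{(s,\beta)}{q}\,\beta,\qquad\Lambda=\{s\in\cN\mid(s,\beta)=0\},\qquad\Lambda^*=\{s^\perp\mid s\in\cN\}.
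\]
The projection $s\mapsto s^\perp$ is bounded near infinity, because $|\beta|^2\asymp|q|$. Its kernel in $\cN$ is $\C[z]\beta_0$.

\begin{lemma}\label{lm:lattice}
Let $\ell_1,\dots,\ell_{n-1}$ be a reduced basis of $\Lambda$, with orders $\gamma_i$.
\begin{enumerate}[(i)]
\item Every non-zero element of $\Lambda$ has non-negative order, and positive order if $f$ is full.
\item The module $\Lambda^*$ has a reduced basis $\ell_i^*$ with orders $-\gamma_i$.
\item For every $c\in\R$, we have $\sum_i(\lfloor c+\gamma_i\rfloor-\lfloor c-\gamma_i\rfloor)=m-2\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $s\in\Lambda$ be non-zero with $\ord s\leq0$. By \eqref{eq:Bochner}, $|s|^2$ is a bounded subharmonic function on $\C$, hence constant. So $\ord s=0$, $\nabla_zs=0$ and $(s,\bb)=0$. By \eqref{eq:structure}, $s$ is a constant vector. It is orthogonal to $f$, so $f$ is not full.

(ii) The module $\Lambda$ is a direct summand of the unimodular module $\cN$. So every linear functional on $\Lambda$ is the pairing with an element of $\cN$, and $\Lambda^*$ is the dual module of $\Lambda$. Let $\ell_i^*$ be the dual basis. For $s$ orthogonal to $\beta$ we have $(s,(\bar s)^\perp)=|s|^2$, so the form is uniformly non-degenerate on $\beta^\perp$ near infinity. Hence the frame $|\ell_i|\ell_i^*$, which is dual to $\ell_i/|\ell_i|$, is bounded and uniformly independent.

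(iii) Pairing with $\beta$ maps $\cN$ onto the ideal $(D)$, with kernel $\Lambda$. Therefore
\[
\Lambda^*/\Lambda\cong\cN/(\Lambda+\C[z]\beta_0)\cong(D)/(q/D),
\]
which has dimension $m-2\delta$. For a large integer $j$, the elements of order at most $c+j$ in $\Lambda^*$ and in $\Lambda$ form spaces of dimensions $\sum_i(\lfloor c+j\pm\gamma_i\rfloor+1)$, respectively. Their quotient is $\Lambda^*/\Lambda$.
\end{proof}

\subsection{The filtration}

\begin{defi}\label{def:F}
For $-\frac12<w<\frac12$, let $F_w=F_w(f)$ be the space of polynomials $p$ of degree less than $m$ for which there is an entire holomorphic section $s$ of $N$ with
\[
(s,\beta)=p\qquad\text{and}\qquad|s^\perp|=O(|z|^{w-1/2}).
\]
\end{defi}

Such a section belongs to $\cN$. It is unique by Lemma~\ref{lm:lattice}(i), and we denote it by $s_p$. Its component in a constant summand of $N$ is entire and decaying, hence zero. So $F$ does not change if we regard $f$ as a map into its own span.

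\begin{prop}\label{prop:selfdual}
The family $F$ is a self-dual filtration of $V_q$.
\end{prop}
\begin{proof}
It is increasing, and it is right-continuous because $|s^\perp|\asymp|z|^{\ord s^\perp}$. Put $c=w-\frac12\in(-1,0)$, and exclude the finitely many $w$ for which some $c\pm\gamma_i$ is an integer.

For $p\in F_w$ and $p'\in F_{-w}$ we have
\begin{equation}\label{eq:pairing}
(s_p,s_{p'})=(s_p^\perp,s_{p'}^\perp)+\frac{pp'}{q}.
\end{equation}
The left side is a polynomial. Since $\ord s_p^\perp<c$ and $\ord s_{p'}^\perp\leq-1-c$, the first term on the right is $o(|z|^{-1})$. Thus $B_q(p,p')=0$.

It remains to count dimensions. By Lemma~\ref{lm:lattice}(i), the map $s\mapsto(s,\beta)\bmod q$ identifies $\{s\in\cN\mid\ord s^\perp\leq c\}/\C[z]\beta$ with $F_w$. This space contains $\C[z]\beta_0/\C[z]\beta$, of dimension $\delta$. The quotient is the space of elements of $\Lambda^*$ of order at most $c$. Since $c+\gamma_i>-1$, we obtain
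\[
\dim F_w=\delta+\sum_i(\lfloor c+\gamma_i\rfloor+1).
\]
Replacing $c$ by $-1-c$ gives $\dim F_{-w}=\delta-\sum_i(\lfloor c-\gamma_i\rfloor+1)$. By Lemma~\ref{lm:lattice}(iii), the two dimensions add up to $m$.
\end{proof}

By self-duality, $L\subset L^\perp=\bigcup_wF_w$. So $s_p$ is defined exactly for $p\in L^\perp$.

\subsection{Recovering the normal bundle}

\begin{prop}\label{prop:generate}
Suppose that $f$ is full. Then $\beta$ and the sections $s_p$, $p\in L^\perp$, generate $\cN$. The product $(s_p,s_{p'})$ is the polynomial part of $pp'/q$, and $n-1=r(q,F)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lm:lattice}, each $\ell_i^*$ has negative order. Write $\ell_i^*=s^\perp$ with $s\in\cN$, and subtract from $s$ a multiple of $\beta$ so that $\deg(s,\beta)<m$. Then $s$ is one of the $s_p$. Moreover $\beta_0=\beta$ if $\delta=0$, and $\beta_0=s_{q/D}$ otherwise. This proves the first claim. The second follows from \eqref{eq:pairing}, because $(s_p^\perp,s_{p'}^\perp)$ tends to zero.

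Let $U$ be the endomorphism of $V_q$ given by multiplication by the variable. Comparing coefficients at infinity in \eqref{eq:pairing}, we find
\[
-(s_p^\perp,s_{p'}^\perp)=\sum_{j\geq0}z^{-j-1}B_q(U^jp,p')=B_q\big((z-U)^{-1}p,p'\big).
\]
Extend scalars to $\C(z)$. The $s_p^\perp$ span $\Lambda\otimes\C(z)$, a non-degenerate space of dimension $n-1$. So the form above has rank $n-1$ on $L^\perp$. Its radical consists of the vectors $(z-U)x$ that lie in $L^\perp$ and have $x\in L$. As $L\subset L^\perp$, the condition on $x\in L$ is $Ux\in L^\perp$. The radical therefore has dimension $\dim L-\rk(B_q(U\cdot,\cdot)|_L)$. Subtracting this from $\dim L^\perp=m-\dim L$ gives $r(q,F)$.
\end{proof}

\begin{cor}\label{cor:span}
Any polynomial maximal surface spans a subspace of dimension $r(q,F)+4$. This dimension is at most $m+4$, with equality if and only if $L=0$.
\end{cor}
\begin{proof}
Apply the proposition in the span, and note that $r(q,F)\leq m-\dim L$.
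\end{proof}

\section{Moduli space of light-like polygons}\label{sec:polygons}

We give two elementary descriptions of $\TLP^n_k$, and then compare it with $\cS^n$.

\subsection{Gram matrices}
The Gram matrix of $v_1,\dots,v_4$ has determinant $\langle v_1,v_3\rangle^2\langle v_2,v_4\rangle^2\neq0$, and $v_1,v_2$ span an isotropic plane. So these four vectors span a copy of $\R^{2,2}$, whose orthogonal complement is negative definite. The span of all the vertices is then non-degenerate. By Witt's theorem, a polygon is determined up to isometry by its Gram matrix modulo positive rescalings of the $v_i$.

For $k\geq5$, the graph of non-adjacent pairs of indices is connected and has an odd cycle. Hence the rescalings act freely, and in logarithmic coordinates they act by translations. Thus $\TLP^n_k$ is a subset of a real vector space of dimension $k(k-3)/2-k=k(k-5)/2$.

If a sequence of Gram matrices converges in $\TLP^n_k$, then a subsequence of the polygons converges after applying isometries. Indeed, we can make $v_1,\dots,v_4$ converge. The other vertices then have convergent components in their span and bounded components in the definite complement. So the topology of Gram matrices is the quotient topology. Note also that $\TLP^n_k=\TLP^{m+1}_k$ for $n\geq m+1$, and that for smaller $n$ it is the subspace of polygons whose span has dimension at most $n+3$.

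\subsection{The Minkowski chart}
Write $\R^{2,n+1}=\R^{1,n}\oplus\mathrm{Span}(o,\iota)$, with $o$ and $\iota$ isotropic and $\langle o,\iota\rangle=-1$. Denote the product on $\R^{1,n}$ by a dot. The vectors $P(x)=o+x+\frac12(x\cdot x)\iota$ satisfy $\langle P(x),P(y)\rangle=-\frac12(x-y)\cdot(x-y)$.

Let $e_2,\dots,e_{k-1}$ be future isotropic vectors of $\R^{1,n}$ such that cyclically consecutive ones are not proportional. Put $x_3=0$, $x_{i+1}=x_i+e_i$, and
\begin{equation}\label{eq:chart}
\begin{gathered}
v_1=\iota,\qquad v_2=-e_2,\qquad v_i=P(x_i)\quad(3\leq i\leq k-1),\\
v_k=e_{k-1}+(e_{k-1}\cdot x_{k-1})\,\iota .
\end{gathered}
\end{equation}

\begin{lemma}\label{lm:chart}
Formula \eqref{eq:chart} defines a marked polygon, and every marked polygon is equivalent to one of this form. Consequently:
\begin{enumerate}[(i)]
\item $\TLP^n_k$ is connected for $n\geq3$;
\item the polygons in $\TLP^{m+1}_k$ with linearly independent vertices form a non-empty manifold of dimension $k(k-5)/2$.
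\end{enumerate}
\end{lemma}
\begin{proof}
For $3\leq i\leq k-1$ we have $\langle v_2,v_i\rangle=-e_2\cdot x_i$ and $\langle v_k,v_i\rangle=-e_{k-1}\cdot(x_{k-1}-x_i)$. Also $\langle v_2,v_k\rangle=-e_2\cdot e_{k-1}$. Two future isotropic vectors have non-negative product, which vanishes only if they are proportional. So all products of vertices have the required signs.

Conversely, normalize a polygon so that $v_1=\iota$, $v_3=o$, and $\langle v_1,v_i\rangle=-1$ for $3\leq i\leq k-1$. The orthogonality relations force the form \eqref{eq:chart}, with isotropic $e_i$. The inequalities $\langle v_i,v_{i+2}\rangle<0$ for $2\leq i\leq k-2$, and $\langle v_2,v_k\rangle<0$, say that cyclically consecutive $e_i$ have positive product. So they lie in one half of the cone, which we may take to be the future one.

The admissible sequences $(e_i)$ form the complement in $(\R_{>0}\times S^{n-1})^{k-2}$ of finitely many submanifolds of codimension $n-1$. This proves (i). The polygons in (ii) correspond to the open set of Gram matrices of signature $(2,k-2)$. We obtain one by taking the $e_i$ to be a basis of $\R^{1,m+1}$.
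\end{proof}

\subsection{Polygons and parametrized surfaces}
A polynomial maximal surface $f$ is oriented, and so is its boundary polygon. The surface and the polygon have the same linear span. One inclusion is clear, and the other follows by applying Theorem~\ref{thm:known}(b) in the span of the polygon.

Let $X^n$ be the space of pairs $(f,\Delta)$ modulo $\Or(n)$, where $f$ is normalized and $\Delta$ lists the vertices of its boundary in positive cyclic order. There are two commuting actions of $\Z_k$ on $X^n$: the \emph{shift} of the list, and the rotation of $f$ (followed by normalization).

\begin{prop}\label{prop:cover}
Both actions are free. The natural maps $X^n\to\cS^n$ and $X^n\to\TLP^n_k$ are the quotient maps of the shift and of the rotation, respectively. In particular both are $k$-sheeted coverings.
\end{prop}
\begin{proof}
An isometry that preserves $f(\C)$ and fixes every vertex multiplies the $v_i$ by positive numbers and preserves their Gram matrix. It is therefore the identity on the span. Freeness of both actions follows.

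By Corollary~\ref{cor:polygon}, the first map is onto, and its fibers are the orbits of the shift. By Theorem~\ref{thm:known}(b) and (d), a marked polygon bounds a unique oriented surface. This surface has exactly $k$ conformal coordinates in which $q\in\TQ_m$, and they differ by rotations. So the second map is onto, and its fibers are the orbits of the rotation. Both maps are continuous, and it remains to show that they are proper.

Suppose that $f_j\to f$. By Theorem~\ref{thm:known}(a) and the Arzel\`a--Ascoli theorem, the corresponding graphs converge uniformly on the closed hemisphere. Their boundary values are piecewise geodesic curves with $k$ break points. Along a subsequence the break points converge, and the limit curve is geodesic away from their limits. As it also has $k$ break points, these are exactly the limits. So the vertices converge, and the first map is proper.

Now let $(f_j,\Delta_j)$ be such that the classes of $\Delta_j$ converge in $\TLP^n_k$. After taking a subsequence and applying isometries, the polygons converge. By Theorem~\ref{thm:known}(b), the surfaces $\Sigma_j=f_j(\C)$ converge to a surface $\Sigma$ whose quartic differential has $m$ zeros. Choose a closed disc in $\Sigma$ containing these zeros in its interior. For large $j$, the quartic differential of $\Sigma_j$ has winding number $m$ on the boundary of the corresponding disc, so that disc contains all its zeros. The zeros of $q_j$ thus form a set of bounded diameter in the induced metric. By Proposition~\ref{prop:estimate}, the same holds in the metric $|q_j|^{1/2}|dz|^2$.

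Let $\rho_j$ be the largest modulus of a zero of $q_j$, and suppose that $\rho_j\to\infty$ along a subsequence. The polynomials $\rho_j^{-m}q_j(\rho_jz)$ subconverge to an element of $\TQ_m$ with a zero of modulus one, hence with two distinct zeros. So there is a fixed annulus that separates some of their zeros from others and on which they are bounded away from zero. Scaling back, the zeros of $q_j$ have flat diameter at least a constant times $\rho_j^{1+m/4}$, a contradiction.

Thus $q_j$ is bounded. Proposition~\ref{prop:compact}, with $z_j$ a zero of $q_j$, shows that $f_j$ subconverges. So the second map is proper.
\end{proof}

\section{From filtered differentials to light-like polygons}\label{sec:main}

In this section we prove Theorem~\ref{thmB}. We show that the map $f\mapsto(q,F)$ is continuous (Proposition~\ref{prop:continuity}), proper (Corollary~\ref{cor:proper}) and injective (Proposition~\ref{prop:injective}). We then determine its image and account for the markings.

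\subsection{Definition of the map and continuity}
By Proposition~\ref{prop:selfdual} we have a map
\[
\Psi:\cS^n\to\FQ_m,\qquad f\mapsto(q,F(f)).
\]
Rotating $f$ replaces $\beta$ by $\zeta^2\beta(\zeta z)$, so $\Psi$ is $\Z_k$-equivariant.

\begin{prop}\label{prop:continuity}
The map $\Psi$ is continuous.
\end{prop}
\begin{proof}
Let $f_j\to f$, with filtrations $F^j$ and $F$. Then $q_j\to q$. Fix $R$ so that all the zeros lie in $|z|<R/2$.

We first claim that if $p_j\in F^j_w$ and $p_j\to p$, then $p\in F_w$. Let $s_j=s_{p_j}$, a normal section along $f_j$, and let $M_j=\max_{|z|=R}|s_j|$. On $|z|\leq R$, equation \eqref{eq:Bochner} gives $(|s_j|^2)_{z\zb}\geq-e^{-u_j}|p_j|^2\geq-C$. Hence $|s_j|\leq M_j+C$ there, where $C$ denotes constants independent of $j$.

On $|z|\geq R$, the function $\log|s_j^\perp|-(w-\frac12)\log|z|$ is subharmonic by \eqref{eq:log}, and it is bounded above. Its supremum is therefore attained on $|z|=R$, so
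\begin{equation}\label{eq:uniform}
|s_j^\perp|\leq(M_j+C)\,(|z|/R)^{w-1/2}\qquad\text{for }|z|\geq R .
\end{equation}
Thus $s_j/(1+M_j)$ is locally bounded as a map to $\C^{n+3}$. By \eqref{eq:structure}, it solves the linear elliptic system $s_{\zb}=e^{-u_j}(s,\bb_j)(f_j)_z$, whose coefficients converge. So it subconverges to a holomorphic normal section along $f$.

If $M_j\to\infty$ along a subsequence, the limit is non-zero and orthogonal to $\beta$, and it has negative order by \eqref{eq:uniform}. This contradicts Lemma~\ref{lm:lattice}(i). So $M_j$ is bounded, and a limit $s$ of the $s_j$ satisfies $(s,\beta)=p$ and $|s^\perp|=O(|z|^{w-1/2})$. This proves the claim.

Now let $w$ be such that $F_w^\perp=F_{-w}$. By the claim, $\dim F^j_{\pm w}\leq\dim F_{\pm w}$ for large $j$. On the other hand, self-duality and right-continuity give
\[
\dim F^j_w+\dim F^j_{-w}\geq m=\dim F_w+\dim F_{-w}.
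\]
So the dimensions agree for large $j$, and the claim shows that $F^j_w\to F_w$.
\end{proof}

\subsection{Properness}

\begin{cor}\label{cor:proper}
The map $\Psi$ is proper.
\end{cor}
\begin{proof}
It is continuous, and its first component is proper by Proposition~\ref{prop:compact}.
\end{proof}

\subsection{Injectivity}
The next lemma adapts Simpson's uniqueness argument \cite{Sim88} to equations \eqref{eq:GCR}. Primes refer to a second surface $f'$.

\begin{lemma}\label{lm:unique}
Let $f,f':\C\to\h^{2,n}$ be polynomial maximal surfaces. Let $\Phi:N\to N'$ be a bounded holomorphic isomorphism that preserves $(\cdot,\cdot)$ and sends $\beta$ to $\beta'$. Then $\Phi\bb=\bb'$, and $\Phi$ is the restriction of a constant complex orthogonal map $g$ with $gf=f'$. In particular $f$ and $f'$ define the same point of $\cS^n$.
\end{lemma}
\begin{proof}
We have $q=q'$, so $x=u-u'$ is bounded by Proposition~\ref{prop:estimate}. Let $|\Phi|$ be the Hilbert--Schmidt norm and $\Phi^*$ the Hermitian adjoint. From $(\Phi s,\beta')=(s,\beta)$ we get $\Phi^*\bb'=\bb$. The curvature formula in \eqref{eq:GCR} then gives
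\[
(|\Phi|^2)_{z\zb}=|\nabla_z\Phi|^2+e^{-u'}\big(|\Phi^*\beta'|^2-|\beta|^2\big)+e^{-u}\big(|\Phi\bb|^2-|\beta'|^2\big).
\]
The first equation in \eqref{eq:GCR} gives
\[
(2\cosh x)_{z\zb}=2|x_z|^2\cosh x+2\big(e^u-e^{u'}-e^{-u}|\beta|^2+e^{-u'}|\beta'|^2\big)\sinh x .
\]
The Hermitian product of $\Phi^*\beta'$ with $\beta$ is $|\beta'|^2$, and that of $\Phi\bb$ with $\bb'$ is $|\beta|^2$. Adding the two identities and completing squares, we find that $E=|\Phi|^2+2\cosh x$ satisfies
\begin{align*}
E_{z\zb}={}&|\nabla_z\Phi|^2+2|x_z|^2\cosh x+2(e^u-e^{u'})\sinh x\\
&+e^{-u'}|\Phi^*\beta'-e^{-x}\beta|^2+e^{-u}|\Phi\bb-e^x\bb'|^2 .
\end{align*}
Every term is non-negative. So $E$ is a bounded subharmonic function on $\C$, hence constant, and every term vanishes. Thus $u=u'$, $\Phi$ is parallel, and $\Phi\bb=\bb'$.

Extend $\Phi$ to a complex orthogonal map $g(z)$ of $\C^{n+3}$ by sending $f,f_z,f_{\zb}$ to $f',f'_z,f'_{\zb}$. It intertwines the equations \eqref{eq:structure}, so it is constant. It maps the real span of $f$ isometrically onto that of $f'$, and this isometry extends to an element of $\Or(2,n+1)$.
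\end{proof}

\begin{prop}\label{prop:injective}
The map $\Psi$ is injective.
\end{prop}
\begin{proof}
Let $f$ and $f'$ have the same data $(q,F)$. By Corollary~\ref{cor:span} their spans have the same dimension, so we may assume that both are full. By Proposition~\ref{prop:generate}, the generating systems $(\beta,s_p)$ of $\cN$ and $(\beta',s'_p)$ of $\cN'$ have the same Gram matrix. The forms are non-degenerate, so the two systems satisfy the same linear relations. Hence there is an isometry $\Phi:\cN\to\cN'$ with $\Phi\beta=\beta'$ and $\Phi s_p=s'_p$. It defines a holomorphic bundle isomorphism, and by Lemma~\ref{lm:unique} it suffices to show that it is bounded.

Since $\gamma_i>0$, the element $y_i=z^{\lceil\gamma_i\rceil-1}\ell_i^*$ lies in $\Lambda^*$ and has order in $[-1,0)$. As in the proof of Proposition~\ref{prop:generate}, we have $y_i=s_{p_i}^\perp$ for some $p_i$. This $p_i$ lies in $F_w$ for every $w\in(-\frac12,\frac12)$ with $w-\frac12\geq\ord y_i$. The filtration of $f'$ is the same, so $\Phi y_i=(s'_{p_i})^\perp$ has order at most $w-\frac12$ for all these $w$. Therefore $\ord\Phi y_i\leq\ord y_i$. Also $|\beta'|\asymp|\beta|$.

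Near infinity, the vectors $y_i/|y_i|$ and $\beta/|\beta|$ form a uniformly independent frame, because the $\ell_i^*$ are reduced and $s\mapsto s^\perp$ is bounded. We have shown that $\Phi$ is bounded on each of them.
\end{proof}

\subsection{The image and the marking}

\begin{teo}\label{thm:image}
The map $\Psi$ is a homeomorphism from $\cS^n$ onto the set $\{r\leq n-1\}$ in $\FQ_m$.
\end{teo}
\begin{proof}
We know that $\Psi$ is a closed embedding. By Corollary~\ref{cor:span}, it is enough to show that it is onto when $n=m+1$. In that case the preimage of the interior $\{L=0\}$ is the set of full surfaces. By Proposition~\ref{prop:cover} and Lemma~\ref{lm:chart}(ii), this set is a non-empty manifold of dimension
\[
\frac{k(k-5)}2=2(m-1)+\frac{m(m-1)}2 .
\]
By \eqref{eq:ball}, the interior is a connected manifold of the same dimension. The image of $\Psi$ meets it in a non-empty closed set, which is open by invariance of domain. So the image contains the interior. Being closed, it is all of $\FQ_m$.
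\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $n=m+1$. By Theorem~\ref{thm:image} and \eqref{eq:ball}, the space $\cS^n$ is a product of $\C^{m-1}$ and a closed ball. So the covering $X^n\to\cS^n$ is trivial, and the shift permutes its $k$ sheets cyclically. The rotation commutes with the shift, so it permutes the sheets as some power of the shift does.

To find this power, take $q=z^m$, with $F_w=0$ for $w<0$ and $F_w=V_q$ for $w\geq0$. This point is fixed by $\Z_k$. The corresponding surface thus satisfies $f(\zeta z)=gf(z)$ for some isometry $g$, which rotates the tangent plane $T$ at $f(0)$ by $2\pi/k$. Use the splitting $T\oplus T^\perp$. The $k$ vertices project to $k$ distinct points of $S^1$, and this set is invariant under rotation by $2\pi/k$. So $g$ moves each vertex to an adjacent one, and the rotation permutes the sheets as a generator of the shift does.

By Proposition~\ref{prop:cover}, each sheet therefore maps homeomorphically onto both $\cS^n$ and $\TLP^n_k$. Fixing a sheet gives a homeomorphism $\TLP^{m+1}_k\cong\cS^{m+1}\cong\FQ_m$, under which changing the marking by one step corresponds to the rotation. A polygon and its surface have the same span, so Corollary~\ref{cor:span} gives the theorem for every $n$.
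\end{proof}

\begin{remark}
The induced homeomorphism on unmarked polygons does not depend on the sheet. For $n=1$, the condition $r=0$ says that $L$ is an ideal with $L=L^\perp$. This means that $q=D^2$ and $L=(D)$, so the data reduce to the quadratic differential $D\,dz^2$ of \cite{Tam}. For hexagons we get $\TLP^3_6\cong\C\times[-\frac12,\frac12]$. Its two boundary planes are the two components of $\TLP^2_6$ found in \cite{TW}.
\end{remark}

\section{Polygons in \texorpdfstring{$\Ein^{1,2}$}{Ein(1,2)}}\label{sec:two}

We now take $n=2$, and prove Theorems~\ref{thmC} and~\ref{thmD}.

\subsection{Factorizations}
An orientation of the real normal bundle splits $N$ into parallel isotropic line bundles $N^+\oplus N^-$, which are exchanged by conjugation. Write $\beta=\beta^++\beta^-$. Let $\mu$ and $\nu$ be the monic polynomials with the same zeros as $\beta^+$ and $\beta^-$, counted with multiplicity. Since $q=2(\beta^+,\beta^-)$, we have $q=\mu\nu$. Reversing the orientation exchanges $\mu$ and $\nu$. The surfaces of \cite{TW} come from the Hitchin section, where one of $\beta^\pm$ has no zeros, so their pairs are $\{1,q\}$.

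\begin{lemma}\label{lm:pair}
If $f$ and $f'$ have the same ordered pair $(\mu,\nu)$, then $f'=gf$ for some $g\in\Or(2,3)$ that sends $\beta^\pm$ to $\beta'^{\pm}$.
\end{lemma}
\begin{proof}
The sections $\beta^+/\mu$ and $\beta^-/\nu$ form a holomorphic isotropic frame, and their product is $\frac12$. So $\Phi\beta^\pm=\beta'^{\pm}$ defines a holomorphic isomorphism preserving $(\cdot,\cdot)$. We have $2|\beta^+||\beta^-|=|q|$ and $|\beta^+|^2+|\beta^-|^2\asymp|q|$ near infinity. Hence $|\beta^\pm|\asymp|q|^{1/2}$, and the same holds for $f'$. So $\Phi$ is bounded and Lemma~\ref{lm:unique} applies. From $\Phi\bb=\bb'$ we see that $\Phi$ sends the conjugate of $\beta^+$ to the conjugate of $\beta'^{+}$. As $\beta^+$ and its conjugate span $N$ on a dense set, $\Phi$ is real, and so is $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Theorems~\ref{thmB} and~\ref{thm:image}, we may replace $\TLP^2_k$ by $\cS^2$. The map $f\mapsto\{\mu,\nu\}$ is injective by Lemma~\ref{lm:pair}. It is continuous by the argument principle, since the total number of zeros is always $m$. It is proper by Proposition~\ref{prop:compact}. So its image is closed, and to prove surjectivity we need only reach every factorization of a $q$ with simple zeros.

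Such a $q$ has $2^{m-1}$ unordered factorizations. It also has $2^m$ elements $\epsilon\in V_q$ with $\epsilon^2=1$. Let $P$ be the space of polynomials of degree less than $\lfloor m/2\rfloor$, and let $L_\epsilon=\epsilon P\subset V_q$. Multiplication by $\epsilon$ preserves the forms $B_q$ and $B_q(z\,\cdot,\cdot)$. By counting degrees, the first vanishes on $P$. The second has rank $0$ on $P$ if $m$ is odd, and rank $1$ if $m$ is even. So the filtration equal to $L_\epsilon$ for $w<0$ and to $L_\epsilon^\perp$ for $w\geq0$ is self-dual, and it has $r=1$.

Suppose that $m\geq2$ and $L_\epsilon=L_{\epsilon'}$. Then $\epsilon\epsilon'$ is represented by a polynomial in $P$. Its square has degree less than $m$ and is congruent to $1$, so $\epsilon'=\pm\epsilon$. For every $m\geq 1$ we thus have $2^{m-1}$ distinct filtrations with $r=1$. By Theorem~\ref{thm:image} they give $2^{m-1}$ distinct points of $\cS^2$ over $q$. By injectivity, all the factorizations occur.

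The pairs of degrees $d$ and $m-d$ with $\mu\nu\in\TQ_m$ form an affine space of dimension $m-1$. If $d=m/2$, use the coordinates $\frac12(\mu+\nu)\in\TQ_d$ and $\frac12(\mu-\nu)\in\C^d$. Exchanging $\mu$ and $\nu$ changes the sign of the second. This gives the list of components. The rotation preserves degrees, so it preserves each component. The last assertion is Lemma~\ref{lm:chart}(i).
\end{proof}

\subsection{The turning number}
Given a polygon in $\Ein^{1,2}$, put $x=\sum_iv_i$. Then $\langle x,v_i\rangle<0$ for all $i$, so $x^\perp$ has signature $(2,2)$. Let $\hat v_i=-v_i/\langle x,v_i\rangle$. The differences $a_i=\hat v_{i+1}-\hat v_i$ are non-zero isotropic vectors of $x^\perp$, and
\[
\langle a_{i-1},a_i\rangle=-\langle\hat v_{i-1},\hat v_{i+1}\rangle>0 .
\]
Project the $a_i$ orthogonally to an oriented negative definite plane $\Pi\subset x^\perp$. For an isotropic vector, the components in $\Pi$ and in its complement have equal Euclidean length. So the projections are non-zero, and by the inequality above, two consecutive ones never point in the same direction.

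Measure the angle from each projection to the next in $(0,2\pi)$. These angles add up to $2\pi\tau$ for an integer $\tau$, and reversing the orientation of $\Pi$ replaces $\tau$ by $k-\tau$. The \emph{turning number} is $\min(\tau,k-\tau)$. It varies continuously with the polygon, the scaling of the $v_i$ and the plane $\Pi$. The last two choices range over connected sets, so the turning number is a well-defined, locally constant function on $\TLP^2_k$.

\begin{lemma}\label{lm:regular}
Let $0\leq d\leq m/2$. The polygon of the pair $\{z^d,z^{m-d}\}$ has turning number $d+2$. In suitable coordinates $\R^{2,3}=\C\oplus\C\oplus\R$, its vertices are $v_j=(\zeta^ja,\zeta^{(d+2)j}b,c)$, with $a,b,c\neq0$.
\end{lemma}
\begin{proof}
The surfaces $f$ and $f(\zeta\,\cdot)$ have the same ordered pair $(z^d,z^{m-d})$. By Lemma~\ref{lm:pair} there is an isometry $g$ with $f(\zeta z)=gf(z)$ and $g\beta^+(z)=\zeta^2\beta^+(\zeta z)$. Dividing by $z^d$ and setting $z=0$, we see that $g$ acts on $N^+_0$ by $\zeta^{d+2}$. So $g$ fixes $f(0)$, and it rotates the tangent and normal planes there by $2\pi/k$ and $2\pi(d+2)/k$.

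As in the proof of Theorem~\ref{thmB}, $g$ moves each vertex to the next. We may therefore take $v_j=g^jv_0$, which gives the formula. Here $a\neq0$ because $v_0$ is isotropic, and $c\neq0$ because $x=kc\,f(0)$. Take $\Pi$ to be the normal plane at $f(0)$. The projections of the differences $a_j$ are non-zero, so $b\neq0$. Each is obtained from the previous one by a rotation of angle $2\pi(d+2)/k$. Hence $\tau=d+2\leq k/2$.
\end{proof}

\subsection{Convexity}
Let $\mathcal C_i\subset\TLP^2_k$ be the set of polygons for which the minors $\det(v_{i_1},\dots,v_{i_5})$, $i_1<\dots<i_5$, that involve $v_i$ are non-zero and of one sign. A cycle of length five is an even permutation, so a change of marking permutes the sets $\mathcal C_i$ cyclically. Any two vertices appear in a common minor, so the convex polygons form the set $\bigcap_i\mathcal C_i$.

\begin{lemma}\label{lm:convex}
The set $\mathcal C_1$ is a connected component of $\TLP^2_k$.
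\end{lemma}
\begin{proof}
Use the chart \eqref{eq:chart}, and let $\xi_i\in S^1$ be the direction of $e_i$. The determinant $\det(e_i,e_j,e_l)$ vanishes exactly when two of the directions coincide. Otherwise its sign is their cyclic orientation.

Let $2\leq i_2<i_3<i_4<i_5\leq k$. Up to a fixed sign, column operations turn $\det(v_1,v_{i_2},\dots,v_{i_5})$ into the determinant of three vectors of $\R^{1,2}$. These are $x_{i_3}-x_{i_2}$, $x_{i_4}-x_{i_3}$ and $x_{i_5}-x_{i_4}$, except that the first is replaced by $e_2$ if $i_2=2$, and the last by $e_{k-1}$ if $i_5=k$. In all cases they are sums of the $e_i$ over three disjoint blocks of indices, in increasing order. So if $\xi_2,\dots,\xi_{k-1}$ are distinct and cyclically ordered, in either direction, the polygon lies in $\mathcal C_1$.

Conversely, the minors with indices $(1,2,i,i+1,i+2)$ are the numbers $\det(e_2,e_i,e_{i+1})$, for $3\leq i\leq k-2$. If they are non-zero and of one sign, then $\xi_3,\dots,\xi_{k-1}$ is strictly monotone in $S^1\setminus\{\xi_2\}$. So $\mathcal C_1$ is exactly the set where the $\xi_i$ are distinct and cyclically ordered.

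This set is connected, because a reflection of $\R^{1,2}$ reverses the order. It is defined by the condition that, for one of the two orientations of $S^1$, the angles from each $\xi_i$ to the cyclically next one add up to $2\pi$. Consecutive directions never coincide, so this condition is open and closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
The turning number is locally constant, so the first statement follows from Theorem~\ref{thmC} and Lemma~\ref{lm:regular}.

Let $\mathcal H$ be the component $d=0$. By Lemma~\ref{lm:regular}, it contains a polygon whose vertices lie in order on a linear image of the curve $(\cos t,\sin t,\cos2t,\sin2t,1)$. A non-zero trigonometric polynomial of degree two has at most four zeros. So the determinant of five points of this curve does not vanish on the connected set $t_1<\dots<t_5<t_1+2\pi$, and this polygon is convex. By Lemma~\ref{lm:convex}, $\mathcal H=\mathcal C_1$. Since $\mathcal H$ is invariant under change of marking, $\mathcal H=\mathcal C_i$ for every $i$. Hence $\mathcal H$ is the set of convex polygons.
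\end{proof}

\end{document}
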